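\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pem}{P_{e,\max}}
\newcommand{\tp}{\tilde{\bm{\psi}}}
\newcommand{\tP}{\tilde{\bm{\Psi}}}
\newcommand{\bP}{\bm{\Psi}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\myf}{\bm{f}}
\newcommand{\dB}{d_{\mathrm{B}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\maj}{maj}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy
\title{The Umbrella Bound Without Pairwise Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalai's umbrella bound states that the reliability function of a discrete memoryless channel satisfies $E(R)\le 2\rho\vartheta(\rho)$ for $R>\vartheta(\rho)$, and that the coefficient $2$ can be dropped for pairwise reversible channels. We drop it for every channel, with or without a zero-error capacity, whenever the representation used has nonnegative scalar products. As a consequence, all channels satisfy $E(R)\le\rho\vartheta(\rho)$ if $\vartheta(\rho)\le\log 2$ or $R>\min\{\rho,2\}\vartheta(\rho)$, and $E(R)\le2\rho\vartheta(\rho)-R$ in the remaining range. The method also removes reversibility from bounds of the Elias and linear programming type. The sign condition cannot be omitted from our finite-length result: we construct codes of rate at least $\vartheta(\rho)+1/\log n$ whose error exponent is at least $(2-\varepsilon)\rho\vartheta(\rho)$.
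\end{abstract}

\section{Introduction}

At low rates, the usual way to bound the reliability function $E(R)$ from above is to find two codewords that are close in Bhattacharyya distance. This distance gives the error exponent of the binary test between them if the channel is pairwise reversible \cite{sgb}. For other channels the exponent can be up to twice as large. Dalai \cite{umbrella,dalai13} found close pairs at all rates above the Lov\'asz bound $\vartheta$ \cite{lovasz} by means of a function $\vartheta(\rho)$, and obtained
\begin{equation}\label{eq:old}
E(R)\le 2\rho\,\vartheta(\rho),\qquad R>\vartheta(\rho),
\end{equation}
with coefficient $1$ in the reversible case. The distance bound was later sharpened by an Elias-type argument \cite{dalai15} and, for typewriter channels, by linear programming \cite{dp}. Both refinements leave the loss for non-reversible channels in place.

When the zero-error capacity vanishes, the loss can sometimes be avoided. Berlekamp did so at rate zero \cite{sgb}. Bondaschi and Dalai \cite{bd}, following Blinovsky, used a Ramsey-type theorem of Koml\'os to repair Blahut's low-rate bound \cite{blahut}, and Somekh-Baruch \cite{sb} obtained a further improvement. These arguments select a symmetric pair from a large set of mutually confusable codewords. Neither Lov\'asz's method nor linear programming supplies such a set.

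In this paper we find a suitable pair directly from positive semidefiniteness. This removes the coefficient $2$ for all channels, provided the representation has nonnegative scalar products, and it improves \eqref{eq:old} for arbitrary representations too. We then ask whether the sign condition is needed. It is, for rates that approach $\vartheta(\rho)$ even as slowly as $1/\log n$. For a fixed rate we leave one range undecided, which is described at the end of Section~\ref{sec:signed}.

\section{Basic notions}

\subsection{Reliability of DMCs}

Let $W(y|x)$ be a discrete memoryless channel (DMC) with finite input alphabet $\cX$ and finite output alphabet. A code with codewords $\bx_1,\dots,\bx_M\in\cX^n$ has rate $R=\log M/n$, logarithms being natural. We write $W_m$ for the output distribution under message $m$, $P_{e|m}$ for its error probability, and $\Pem=\max_mP_{e|m}$. The reliability function is $E(R)=\limsup_n-\frac1n\log\Pem$, evaluated on the best codes of rate at least $R$.

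The symbols $I$ and $J$ denote identity and all-ones matrices, $\circ$ the entrywise product, and $\succeq$ the positive semidefinite (PSD) order. A real matrix is \emph{doubly nonnegative} if it is PSD and has nonnegative entries.

\subsection{Bhattacharyya distances and drifts}

Put $B(x,x')=\sum_y\sqrt{W(y|x)W(y|x')}$ and $\dB=-\log B$. Two inputs are \emph{confusable} if $B(x,x')>0$. With the state vectors $\bP_m=\sqrt{W_m}$ we have $\bP_m^\dagger\bP_{m'}=\prod_iB(x_{m,i},x_{m',i})$, and two codewords are confusable if this product is positive.

For confusable $x,x'$, let $g(x,x')$ be the mean of $\log[W(y|x)/W(y|x')]$ under the distribution $\sqrt{W(y|x)W(y|x')}/B(x,x')$, and let $v$ be the largest of the corresponding variances. Set $g(x,x')=0$ for all other pairs. The function $g$ is antisymmetric, and it vanishes identically exactly when the channel is pairwise reversible. Define
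\[
\gamma=\max_x\sum_{x'}|g(x,x')|,\quad G(m,m')=\sum_{i}g(x_{m,i},x_{m',i}).
\]
We call $G(m,m')$ the \emph{drift} of the pair. As in \cite{sgb}, distinct messages satisfy
\begin{equation}\label{eq:two}
2\Pem\ge \bP_m^\dagger\bP_{m'}\,e^{-(|G(m,m')|+\sqrt{nv})/2}.
\end{equation}
Indeed, for a confusable pair,
\[
P_{e|m}+P_{e|m'}\ge\sum_{\by}\min\{W_m,W_{m'}\}=\bP_m^\dagger\bP_{m'}\,\mathbb{E}\,e^{-|\Lambda|/2},
\]
where $\Lambda=\log(W_m/W_{m'})$ and $\by$ has the product distribution proportional to $\sqrt{W_mW_{m'}}$. The mean of $\Lambda$ is $G(m,m')$ and its variance is at most $nv$, so Jensen's inequality gives \eqref{eq:two}. Our task is therefore to find a close pair whose drift is $o(n)$.

\section{A balanced umbrella bound}

Following \cite{umbrella}, a \emph{representation of degree} $\rho\ge1$ is a family of unit vectors with $|\tp_x^\dagger\tp_{x'}|\le B(x,x')^{1/\rho}$. Its \emph{value} is $\min_{\myf}\max_x\log|\tp_x^\dagger\myf|^{-2}$, the minimum being over unit vectors $\myf$, called handles. The least value is $\vartheta(\rho)$.

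Let $\vartheta_+(\rho)$ be the least value among \emph{nonnegative} representations, those with $\tp_x^\dagger\tp_{x'}\ge0$ for all $x,x'$. It is computed by adding these sign constraints to the semidefinite program of \cite{umbrella}. Its counterpart at $\rho=\infty$ is Szegedy's variant of the theta function \cite{szegedy}.

The next result has the form of \cite[Th.~1]{umbrella}, but only pairs of small drift enter the sum.

\begin{theorem}\label{th:main}
For any DMC, any code of length $n$ with $M\ge2$ codewords, any $\rho\ge1$ and any $T>0$,
\[
\max_m\!\!\sum_{\substack{m'\ne m\\|G(m,m')|<T}}\!\!\!\!\bP_m^\dagger\bP_{m'}\ge
\frac{\bigl[Me^{-n(\vartheta_+(\rho)+\pi\gamma/T)}-1\bigr]_+^{\rho}}{(M-1)^{\rho-1}}.
\]
\end{theorem}

\begin{corollary}\label{cor:plus}
For any DMC and $\rho\ge1$ there is a constant $c$ such that $M\ge e^{n\vartheta_+(\rho)+c\sqrt n}$ implies $\Pem\ge e^{-n\rho\vartheta_+(\rho)-c\sqrt n}$. In particular,
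\[
E(R)\le\rho\,\vartheta_+(\rho),\qquad R>\vartheta_+(\rho).
\]
\end{corollary}

\begin{corollary}\label{cor:theta}
For any DMC, $\rho\ge1$ and $R>\vartheta(\rho)$,
\begin{equation}\label{eq:general}
E(R)\le\max\{\rho\vartheta(\rho),\,2\rho\vartheta(\rho)-R\}.
\end{equation}
Moreover, $E(R)\le\rho\vartheta(\rho)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $R>\min\{\rho,2\}\,\vartheta(\rho)$;
\item[(b)] $\vartheta(\rho)\le\log2$;
\item[(c)] the matrix with entries $B(x,x')^{1/\rho}$ is PSD;
\item[(d)] the confusability graph is regular and edge-transitive, and $B$ is constant on its edges.
\end{enumerate}
\end{corollary}

Case (b) covers every rate up to one bit per channel use. Case (c) covers Jelinek's non-negative definite channels \cite{jelinek}, and case (d) the typewriter channels with any crossover probability. The proofs rest on the following lemma, which uses an extremal function of Logan \cite{logan}.

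\begin{lemma}\label{lem}
For any code, any doubly nonnegative $M\times M$ matrix $A$ and any $T>0$,
\[
\sum_{|G(m,m')|<T}A(m,m')\ge e^{-n\pi\gamma/T}\sum_{m,m'}A(m,m').
\]
\end{lemma}

\begin{IEEEproof}
Let $a=\pi\gamma/T$. For $|u|\le1$ consider the Hermitian matrix
\[
C_u(x,x')=e^{\mathrm{i}\pi u g(x,x')/T}+a\,\delta_{x,x'}.
\]
The diagonal entries of $C_u-J$ equal $a$, and in each row the moduli of the other entries sum to at most $a$. Hence $C_u\succeq J$, and so $C_u^{\otimes n}\succeq J^{\otimes n}$. Restrict this inequality to the codewords and pair it with $A\succeq0$. If $k(m,m')$ counts the positions in which $\bx_m$ and $\bx_{m'}$ agree, we obtain
\[
\sum_{m,m'}A(m,m')(1+a)^{k(m,m')}e^{\mathrm{i}\pi uG(m,m')/T}\ge\sum_{m,m'}A(m,m').
\]
Now average over $u$ with the probability density $\frac\pi4|\sin\pi u|$ on $[-1,1]$. We have
\[
\int_{-1}^1\frac\pi4|\sin\pi u|\,e^{\mathrm{i}\pi u\xi}\,du=\frac{\cos^2(\pi\xi/2)}{1-\xi^2},
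\]
which is at most $1$ everywhere and at most $0$ for $|\xi|\ge1$. Since the entries of $A$ are nonnegative, the terms with $|G|\ge T$ can be discarded. Each remaining term is at most $e^{an}A(m,m')$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:plus}]
Take any representation of degree $\rho$, with value $\theta$ and handle $\myf$. Put $\tP_m=\bigotimes_i\tp_{x_{m,i}}$ and $A(m,m')=\tP_m^\dagger\tP_{m'}$, so that $|A(m,m')|^\rho\le\bP_m^\dagger\bP_{m'}$. Choose phases $\omega_m$ with $(\myf^{\otimes n})^\dagger\omega_m\tP_m\ge e^{-n\theta/2}$. Then
\begin{equation}\label{eq:mass}
\sum_{m,m'}|A(m,m')|\ge\Bigl\|\sum_m\omega_m\tP_m\Bigr\|^2\ge M^2e^{-n\theta}.
\end{equation}
For an optimal nonnegative representation, $\theta=\vartheta_+(\rho)$ and $A$ is doubly nonnegative. By Lemma~\ref{lem}, the entries with $|G|<T$ sum to at least $M^2e^{-n(\theta+\pi\gamma/T)}$. The diagonal contributes $M$. Thus, in some row, the off-diagonal entries with $|G|<T$ sum to at least $Me^{-n(\theta+\pi\gamma/T)}-1$. H\"older's inequality gives the theorem.

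For the corollary take $T=\sqrt n$. If $M\ge2e^{n\theta+\pi\gamma\sqrt n}$, the theorem provides $m\ne m'$ with $|G(m,m')|<\sqrt n$ and
\[
\bP_m^\dagger\bP_{m'}\ge\bigl(\tfrac12e^{-n\theta-\pi\gamma\sqrt n}\bigr)^\rho .
\]
It remains to apply \eqref{eq:two}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:theta}]
Let $\theta=\vartheta(\rho)$ and $M\ge2e^{n\theta}$. By \eqref{eq:mass} and Jensen's inequality,
\[
\sum_{m\ne m'}\bP_m^\dagger\bP_{m'}\ge M^2\beta,\qquad \beta=\bigl(\tfrac12e^{-n\theta}\bigr)^\rho .
\]
Let $\hat m$ be the message decoded from $\by$, and put $S(\by)=\sum_{m\ne\hat m}\sqrt{W_m(\by)}$. The sum above is at most $\sum_{\by}(2S\sqrt{W_{\hat m}}+S^2)$. We also have $\sum_{\by}W_{\hat m}\le M$ and $\sum_{\by}S^2\le M^2\Pem$. The Cauchy--Schwarz inequality therefore gives
\[
\beta\le2\sqrt{\Pem/M}+\Pem .
\]
So $\Pem\ge\min\{\beta/2,\,M\beta^2/16\}$, which proves \eqref{eq:general}.

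Case (a) with $\rho\le2$ follows from \eqref{eq:general}. Let $\rho\ge2$ and take an optimal representation with handle $\myf$. Tensoring each vector, and the handle, with its complex conjugate gives a nonnegative representation of degree $\rho/2$ and value at most $2\theta$. Corollary~\ref{cor:plus} at degree $\rho/2$ completes (a).

In the other cases we show that $\vartheta_+(\rho)=\theta$. Adjust the phases of the optimal vectors so that $\myf^\dagger\tp_x\ge e^{-\theta/2}$, and replace all scalar products by their real parts. This leaves an optimal real representation, for which
\begin{equation}\label{eq:hull}
\Bigl\|\sum_xP(x)\tp_x\Bigr\|^2\ge e^{-\theta}\quad\text{for all distributions }P.
\end{equation}

In case (b), each $\tp_x$ makes an angle at most $\pi/4$ with $\myf$, so the representation is already nonnegative.

In case (c), take real vectors $\bm u_x$ with scalar products $B(x,x')^{1/\rho}$. These dominate the scalar products of the $\tp_x$, so the $\bm u_x$ also satisfy \eqref{eq:hull}. The point $\bm w$ of least norm in their convex hull has $\bm u_x^\dagger\bm w\ge\|\bm w\|^2$ for all $x$. The handle $\bm w/\|\bm w\|$ then gives value at most $\theta$.

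In case (d), average the Gram matrix over the automorphisms of the graph. The result is $I+aH$, where $H$ is the adjacency matrix, and its mean entry is at least $e^{-\theta}$ by \eqref{eq:hull}. If $a<0$, replace $a$ by $0$. The row sums are constant, so the normalized sum of the vectors is a handle giving value at most $\theta$.
\end{IEEEproof}

The coefficient $1$ is the smallest possible, because $\vartheta(\rho)\to0$ and $\rho\vartheta(\rho)\to E(0^+)$ for the binary symmetric channel \cite{umbrella}.

\section{Representations with negative scalar products}\label{sec:signed}

The argument of \cite{umbrella} bounds the error exponent by $2\rho\vartheta(\rho)+o(1)$ as soon as $M\ge2e^{n\vartheta(\rho)}$. We now show that no smaller coefficient works for all channels, even with far more codewords than Corollary~\ref{cor:plus} requires. Thus $\vartheta_+$ cannot be replaced by $\vartheta$ in Theorem~\ref{th:main} or in the finite-length part of that corollary.

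\begin{theorem}\label{th:counter}
For every $\varepsilon>0$ there are a DMC and a $\rho\ge1$, with $\vartheta(\rho)>0$, such that for infinitely many $n$ some code of length $n$ satisfies
\[
R\ge\vartheta(\rho)+\frac1{\log n},\qquad \Pem\le e^{-(2-\varepsilon)n\rho\vartheta(\rho)}.
\]
\end{theorem}

The channel has two parallel components. The first evaluates an odd function of the difference of two codewords, up to a few errors, at no loss of rate relative to $\vartheta(\rho)$. A tree of such evaluations attaches a single sign to each confusable pair. The second component turns that sign into a large drift. The use of an auxiliary graph to realize a semidefinite solution by a code is in the spirit of \cite{acin}, and the tree resembles recursive agreement protocols \cite{bgp}.

\begin{IEEEproof}
We take $\varepsilon\le1/16$ and prove the claim with $3\varepsilon$ in place of $\varepsilon$. Put $\eta=\varepsilon/3$, and fix integers $r>2/\eta$ and $q\ge4^{1/\eta}$.

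\emph{Step 1: a polynomial.} There is a $\kappa>0$ such that, for all large $t$, some real polynomial $p$ of degree at most $\eta t$ satisfies
\[
p(0)=1,\qquad|p(j)|\le e^{-\kappa t}\quad(j=1,\dots,t).
\]
This is known \cite{kls,bcwz}, and we recall a construction. Let $k=\lceil\alpha t\rceil$ and $h=\lfloor\eta t/2\rfloor$, let $\mathsf T_h$ be the Chebyshev polynomial of degree $h$, and put
\[
p(j)=\frac{\mathsf T_h\bigl(\frac{t+k-2j}{t-k}\bigr)}{\mathsf T_h\bigl(\frac{t+k}{t-k}\bigr)}\prod_{i=1}^k\Bigl(1-\frac ji\Bigr).
\]
Then $|p(j)|\le2\binom tk(1+2\sqrt\alpha)^{-h}$ for $j=1,\dots,t$. This is exponentially small for a small enough $\alpha<\eta/2$, since the binary entropy of $\alpha$ is $o(\sqrt\alpha)$. Fix such a $t\ge5$, large enough that
\begin{equation}\label{eq:t}
2qt\,3^re^{-\kappa t}\le1 .
\end{equation}

\emph{Step 2: the first component.} An input is a pair $(b,a)$ with $a\in\Z_3^t$ and $b=(\tau,z)$, where $\tau\in\{1,\dots,q\}$ and $z=(z_1,\dots,z_t)\in(\Z_3^r)^t$. For $u\in\Z_3^r$, let $\maj(u)$ be the value taken by more than half of the entries, or $0$ if there is none. Put $\phi(z,z)=0$. For $z\ne z'$ put $\phi(z,z')=\maj(z_j-z'_j)$, where $j$ is the first index with $z_j\ne z'_j$. Then $\phi$ is antisymmetric.

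Let $D_j=I^{\otimes j}\otimes J^{\otimes(t-j)}$, with factors of order $3^r$, and $D=\frac1t\sum_{j=1}^tD_j$. Let $\omega=e^{2\pi\mathrm i/3}$. For $\chi\in\Z_3^t$, denote its Hamming weight by $|\chi|$ and put $\Phi_\chi(z,z')=\omega^{-\phi(z,z')\,\chi\cdot\bm1}$. Splitting according to the first differing index gives
\[
\Phi_\chi=I+\sum_{j=1}^tI^{\otimes(j-1)}\otimes H_\chi\otimes J^{\otimes(t-j)},
\]
where $H_\chi$ is Hermitian of order $3^r$ with entries of modulus at most $1$. The $j$th term lies between $-3^rD_j$ and $3^rD_j$, and $I=D_t$. Hence $\pm\Phi_\chi\preceq2t3^rD$.

Define matrices indexed by $b$ by $K_0=J$ and
\[
K_\chi=I_q\otimes D+p(|\chi|)\,(J_q-I_q)\otimes\Phi_\chi\qquad(\chi\ne0).
\]
They have unit diagonal. They are PSD by \eqref{eq:t}, because $\|J_q-I_q\|\le q$. Finally, set
\[
A_1\bigl((b,a),(b',a')\bigr)=3^{-t}\sum_\chi K_\chi(b,b')\,\omega^{\chi\cdot(a-a')}.
\]
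This matrix has the following properties.
\begin{enumerate}
\item[(i)] $A_1\succeq3^{-t}J$.
\item[(ii)] If $b=b'$, the entry is $\delta_{a,a'}$. If $b\ne b'$, its modulus is less than $1$.
\item[(iii)] If $\tau\ne\tau'$, the entry vanishes unless $w=a-a'-\phi(z,z')\bm1$ has weight at most $\eta t$.
\end{enumerate}
Property (i) comes from the term $\chi=0$. Property (ii) holds because $|K_\chi(b,b')|<1$ for $\chi\ne0$ and $b\ne b'$. In (iii) the entry is $3^{-t}\sum_\chi p(|\chi|)\omega^{\chi\cdot w}$, and $p(|\chi|)$ is a sum of functions that each depend on at most $\eta t$ coordinates of $\chi$.

The outputs of the channel $W_1$ are the sets of one or two inputs whose entry in $A_1$ is nonzero. Each input is sent to a uniformly chosen such set containing it. Two inputs are then confusable exactly when their entry is nonzero. By (ii), $|A_1|\le B_1^{1/\rho}$ entrywise for all large $\rho$, where $B_1$ is the Bhattacharyya matrix of $W_1$.

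\emph{Step 3: the second component.} Choose an integer $L\ge2$ with $\log L\ge(1-\varepsilon/4)\theta$, where $\theta=\log(3^tL)$. Let $\rho$ be large, and put $\delta=2L^{2-2\rho}\le1/2$. The channel $W_2$ has inputs $(s,l)\in\Z_3\times\{1,\dots,L\}$ and nonzero transition probabilities
\begin{align*}
W_2\bigl((s,l,l')\,|\,(s,l)\bigr)&=(1-\delta)/L,\\
W_2\bigl((s,l,l')\,|\,(s+1,l')\bigr)&=\delta/L .
\end{align*}
Distinct inputs with the same $s$ are not confusable. Inputs with different $s$ share exactly one output, and their Bhattacharyya coefficient is $\sqrt{\delta(1-\delta)}/L\ge L^{-\rho}$. Hence $A_2=J/L+I_3\otimes(I_L-J_L/L)$ is the Gram matrix of a representation of degree $\rho$, and $A_2\succeq J/L$.

Let $W=W_1\times W_2$. Since $A_1\otimes A_2\succeq e^{-\theta}J$, this matrix is the Gram matrix of vectors $e^{-\theta/2}\myf+\bm\xi_x$ with $\bm\xi_x\perp\myf$. So $\vartheta(\rho)\le\theta$. Fixing $b$ and $s$ leaves $e^\theta$ pairwise non-confusable inputs, and therefore $\vartheta(\rho)=\theta$.

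\emph{Step 4: the code.} For each $N$ we use two standard objects. The first is a map from $\{0,1\}^N$ to $\{1,\dots,q\}^N$ under which distinct words have images agreeing in at most $\eta N$ positions. Greedy selection gives one, since each chosen image excludes at most $2^Nq^{(1-\eta)N}$ words and $q^\eta\ge4$.

The second is a list of tuples $S_1,\dots,S_N\in\{1,\dots,N\}^r$ such that, for every set $Z$ of at most $\varepsilon N$ indices, at most $\eta N$ tuples have half or more of their entries in $Z$. A random tuple does so with probability at most $2^r\varepsilon^{r/2}\le2^{-r}$. A random list thus fails with probability at most $4^N2^{-r\eta N}<1$.

Let $\ell$ be a multiple of $t$. Take a complete $t$-ary tree with leaves at level $0$ and root at level $\ell$. Assign $t^j$ channel uses to each node of level $j\ge1$, so that $n=\ell t^\ell$. A message consists of one bit for each leaf, together with arbitrary values of $a$ and $l$ for each channel use. Hence
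\[
R=\theta+\frac{\log2}\ell\ge\theta+\frac{\log2\,\log t}{\log n}\ge\theta+\frac1{\log n}.
\]

It remains to specify $b$ and $s$. The \emph{label} of a node is the string of leaf bits below it. Each node of level $j$ also has a \emph{state} in $\Z_3^{t^{j+1}}$. The state of a leaf is its bit repeated $t$ times. The state of any other node is the concatenation of its values $a$.

At a node of level $j\ge1$, put $N=t^j$, which is the length both of its label and of its children's states. In its $i$th channel use, $\tau$ is the $i$th symbol of the image of its label, and $z_k$ consists of the entries of the state of its $k$th child at the positions $S_i$. The sequence of the $n$ symbols $s$ is the root state repeated $\ell/t$ times.

\emph{Step 5: confusable pairs.} Fix two messages with confusable codewords. We claim the following at every node. If the two labels are equal, so are the two states. Otherwise there is a $\sigma\in\{\pm1\}$ such that the difference of the states equals $\sigma$ in all but a fraction $\varepsilon$ of the positions.

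This is clear at the leaves, and we proceed upwards. If the labels at a node are equal, so are its children's states and hence all its values $b$. By (ii), its values $a$ are equal too.

If the labels differ, consider the first child at which they differ, and let $\sigma$ be its sign. The earlier children have equal states. By the choice of the two objects in Step 4, all but $2\eta N$ of the node's channel uses have $\tau\ne\tau'$ and $\phi(z,z')=\sigma$. In each of these, (iii) shows that $a-a'$ differs from $\sigma\bm1$ in at most $\eta t$ positions. The total fraction of exceptions is at most $3\eta=\varepsilon$, which proves the claim.

\emph{Step 6: the error probability.} If two confusable messages have equal root labels, they have the same values $a$ and $s$, and therefore the same values $l$. So distinct confusable messages have different root labels. After exchanging them if necessary, $s=s'+1$ in at least $(1-\varepsilon)n$ positions. In each such position, the first codeword produces an output compatible with the second with probability at most $\delta$. Thus $\sum_{\by}\min\{W_m,W_{m'}\}\le\delta^{(1-\varepsilon)n}$.

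Under maximum likelihood decoding, the union bound gives $\Pem\le M\delta^{(1-\varepsilon)n}$. Since $R\le\theta+\log2$,
\[
-\tfrac1n\log\Pem\ge2(1-\varepsilon)(\rho-1)\log L-\theta-2\log2 .
\]
By the choice of $L$, the right side is at least $(2-3\varepsilon)\rho\theta$ when $\rho$ is large enough.
\end{IEEEproof}

For $\varepsilon<1$ this channel has $\vartheta_+(\rho)>\vartheta(\rho)$, by Corollary~\ref{cor:plus}. So optimal representations need not be nonnegative, contrary to a conjecture in a footnote of \cite{umbrella}.

Theorem~\ref{th:counter} does not disprove the inequality $E(R)\le\rho\vartheta(\rho)$, because the excess rate tends to zero. We have not decided that inequality when both $\vartheta_+(\rho)>\vartheta(\rho)$ and $\vartheta(\rho)<R\le\min\{\rho,2\}\vartheta(\rho)$. In that range we have only \eqref{eq:general} and Corollary~\ref{cor:plus}.

\section{Connections with other low-rate bounds}

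Lemma~\ref{lem} does not require $A$ to be a tensor power, so it also applies to the stronger distance bounds found after \cite{umbrella}.

We begin with the Elias-type bound of \cite{dalai15}. For a pair of finite random variables $(U,X)$, let $\vartheta_+(\rho,X|U)$ be the least value of $\mathbb E\log|\tp_{U,X}^\dagger\myf_U|^{-2}$. Here one chooses, for each $u$, a nonnegative representation $\{\tp_{u,x}\}_x$ of degree $\rho$ and a handle $\myf_u$.

\begin{corollary}
For any DMC,
\[
E(R)\le\sup_{P_X}\ \inf\ \rho\,\vartheta_+(\rho,X|U),
\]
where the infimum is over $\rho\ge1$ and $P_{U|X}$ such that $I(U;X)+\vartheta_+(\rho,X|U)<R$.
\end{corollary}

\begin{IEEEproof}
Pass to constant composition subcodes, which costs a polynomial factor in $M$, and to a subsequence whose compositions tend to some $P_X$. Choose $\bm u$ at random in a type class. Some choice has a prescribed joint type, tending to $P_{UX}$, with $Me^{-nI(U;X)-o(n)}$ of the codewords. On this subcode use the representation indexed by $u_i$ in position $i$. An arbitrarily small change of the handles makes every $\tp_{u,x}^\dagger\myf_u$ nonzero. Then \eqref{eq:mass} holds with $\theta$ arbitrarily close to $\vartheta_+(\rho,X|U)$, and the proof of Corollary~\ref{cor:plus} applies.
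\end{IEEEproof}

Linear programming arguments control a mean distance instead. For them the following form is convenient. Distances are extended additively to codewords.

\begin{theorem}\label{th:transfer}
Let $d$ be a squared Euclidean distance on $\cX$ with $\dB\le d$ on confusable pairs. Consider codes with $n\to\infty$ and doubly nonnegative matrices $A_n$ whose entries sum to $1$ and vanish on non-confusable pairs of codewords. If $\Tr A_n\to0$ and
\[
\sum_{m,m'}A_n(m,m')\,d(\bx_m,\bx_{m'})\le n\Delta+o(n),
\]
then $\limsup-\frac1n\log\Pem\le\Delta$.
\end{theorem}

\begin{IEEEproof}
Fix $\lambda,\tau>0$. Gaussian kernels are PSD, so $A_n\circ e^{-\lambda d/n}$ is doubly nonnegative. By Jensen's inequality its entries sum to at least $e^{-\lambda\Delta-o(1)}$. By Lemma~\ref{lem}, those with $|G|<\tau n$ sum to at least $e^{-\lambda\Delta-\pi\gamma/\tau-o(1)}$, of which the diagonal contributes $o(1)$. Hence some distinct confusable pair has $|G|<\tau n$ and $d/n\le\Delta+\pi\gamma/(\lambda\tau)+o(1)$. Apply \eqref{eq:two}, let $\lambda\to\infty$, and then let $\tau\to0$.
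\end{IEEEproof}

Suppose that the confusability graph is regular of degree $k\ge1$, with adjacency matrix $H$ and least eigenvalue $-\mu$. Put $\nu=1+k/\mu\ge2$, and let $b$ be the least nonzero value of $B$. Write $h$ for the binary entropy function.

\begin{corollary}\label{cor:lp}
If $0\le w\le1-1/\nu$ and $R>\log(|\cX|/\nu)+h(w)+w\log(\nu-1)$, then
\[
E(R)\le\frac1\nu\Bigl(\sqrt{(\nu-1)(1-w)}-\sqrt w\Bigr)^2\log\frac1b .
\]
\end{corollary}

\begin{IEEEproof}
We use the product of Lov\'asz's matrix and the polynomial of \cite{mrrw}, as in \cite{dp}, in the spectral form of \cite{bn}. Let $\Gamma=I+H/\mu$, so that $(\nu/|\cX|)J\preceq\Gamma\preceq\nu I$. For two words put $e_i=\nu-1$ if they agree in position $i$, and $e_i=-1$ otherwise. The Krawtchouk polynomials $k_j=\sum_{|S|=j}\prod_{i\in S}e_i$ are functions of the Hamming distance $\dH$. The matrix $\Gamma^{\otimes n}\circ k_j$ is a sum of tensor products of $\Gamma$ and $\nu I-\Gamma$, so it is PSD.

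Call a function \emph{positive} if it is a nonnegative combination of the $k_j$. The identity $e_i^2=(\nu-1)+(\nu-2)e_i$ shows that products of positive functions are positive. For $p_j=k_j/\sqrt{k_j(0)}$, it also shows that the coefficient of $k_0$ in $p_jp_{j'}$ is $\delta_{j,j'}$, and that
\[
k_1p_j=\alpha_jp_{j+1}+(\nu-2)jp_j+\alpha_{j-1}p_{j-1},
\]
where $\alpha_j=\sqrt{(\nu-1)(j+1)(n-j)}$.

Let $(c_j)$ be the nonnegative unit top eigenvector of this tridiagonal matrix restricted to $j\le wn$, and let $\lambda$ be its eigenvalue. Testing on a vector that is constant on the last $\lceil\sqrt n\rceil$ indices gives, for $w>0$,
\[
\lambda/n\ge(\nu-2)w+2\sqrt{(\nu-1)w(1-w)}-o(1).
\]
For $w=0$ this holds with $\lambda=0$. With $F=\sum_jc_jp_j$, both $F^2$ and $(k_1-\lambda)F^2$ are positive.

On the code, $\Gamma^{\otimes n}\circ F^2$ is thus doubly nonnegative, and it vanishes on non-confusable pairs. Its entries sum to at least $M^2(\nu/|\cX|)^n$. Its trace is
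\[
MF(0)^2\le M\sum_{j\le wn}k_j(0)\le Me^{n(h(w)+w\log(\nu-1))}.
\]
After normalization the trace tends to $0$, and the mean of $k_1=(\nu-1)n-\nu\dH$ is at least $\lambda$. Theorem~\ref{th:transfer} with $d=\dH\log(1/b)$ finishes the proof.
\end{IEEEproof}

For example, the five-input typewriter channel with crossover probability $\epsilon\le1/2$ has $\nu=\sqrt5$. Taking $w=0$ gives
\[
E(R)\le\Bigl(1-\frac1{\sqrt5}\Bigr)\log\frac1{\sqrt{\epsilon(1-\epsilon)}},\qquad R>\log\sqrt5 .
\]
The rate--distance tradeoff in Corollary~\ref{cor:lp} is the one of \cite{dp}, but the distance alone yields only $\log(1/\epsilon)$ as the last factor. The new bound is strictly smaller for every $\epsilon<1/2$, by a factor tending to $2$ as $\epsilon\to0$. It applies in particular below $\log(5/2)$, where the sphere-packing bound is infinite.

Finally, Alrabiah and Guruswami \cite{ag} recently improved the binary bounds of \cite{mrrw} by applying the pretty good measurement to an auxiliary classical-quantum channel. Their argument also fits Theorem~\ref{th:transfer}. For a distribution $P$ and positive definite density matrices $\sigma_x$, put $\bar\sigma=\sum_xP(x)\sigma_x$ and
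\[
Q(x,x')=P(x)P(x')\Tr\bigl[\sigma_x\bar\sigma^{-1/2}\sigma_{x'}\bar\sigma^{-1/2}\bigr].
\]

\begin{corollary}
If $\dB$ is a finite squared Euclidean distance, then
\[
E(R)\le\sup_P\ \inf_\sigma\ \sum_{x,x'}Q(x,x')\,\dB(x,x'),
\]
where the infimum is over families whose Holevo information under $P$ is less than $R$.
\end{corollary}

\begin{IEEEproof}
Take constant composition codes with compositions $P_n\to P$. Put $\bm\sigma_m=\bigotimes_i\sigma_{x_{m,i}}$, $S=\frac1M\sum_m\bm\sigma_m$ and
\[
A_n(m,m')=M^{-2}\Tr\bigl[\bm\sigma_mS^{-1/2}\bm\sigma_{m'}S^{-1/2}\bigr].
\]
This is a Gram matrix of PSD operators, so it is doubly nonnegative, and its row sums are $1/M$. Its trace is the success probability of the pretty good measurement. By the strong converse for constant composition codes \cite{winter}, this tends to $0$ at rates above the Holevo information.

The function $\Tr[YS^{-1/2}YS^{-1/2}]$, for Hermitian $Y$ and $S\succ0$, is jointly convex and does not increase under partial traces \cite{petz}. For a real function $u$ on $\cX$, apply this to $Y=\frac1M\sum_mu(x_{m,i})\bm\sigma_m$, trace out all positions except $i$, and average over $i$. We get
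\begin{multline*}
\frac1n\sum_i\sum_{m,m'}A_n(m,m')\,u(x_{m,i})\,u(x_{m',i})\\
\ge\sum_{x,x'}Q(x,x')\,u(x)\,u(x')-o(1).
\end{multline*}
Let $u$ run over the coordinates of a Euclidean embedding of $\sqrt{\dB}$. The squared terms depend only on the marginals, which are $P_n$ on the left and $P$ on the right. So the mean of $\dB/n$ under $A_n$ is at most $\sum Q\,\dB+o(1)$, and Theorem~\ref{th:transfer} applies.
\end{IEEEproof}

Commuting states give Blahut's bound, which was already established without reversibility in \cite{bd}. The corollary extends that result to the non-commuting states responsible for the improvements in \cite{ag}.

\end{document}
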